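\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\quater}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{{\rm vol}}

\title[Energy of the identity maps by averaging]
{Identity maps minimizing the energy and the average of a calibrated plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hattori's theorem that the identity map of a compact quaternionic K\"ahler, $G_2$ or $Spin(7)$ manifold minimizes a certain energy in its homotopy class. The proof averages a single calibrated plane over the structure group and involves no computation with the coefficients of the parallel form. The same average improves the exponents. In particular, the identity map minimizes the ordinary $3$-energy on $G_2$ manifolds and the ordinary $4$-energy on $Spin(7)$ manifolds.
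\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this article, we simplify the proofs of the energy estimates in \cite{Hattori}. Let $f\colon (X^m,g)\to(Y,h)$ be a smooth map of Riemannian manifolds, where $X$ is always compact, oriented and without boundary. If $A$ is a linear map between Euclidean spaces and ${}^tAA$ has eigenvalues $a_1,\ldots,a_m$, we write $|A|_p:=(\sum_i a_i^{p/2})^{1/p}$ and $|A|:=|A|_2$. The energies under consideration are
\begin{align*}
\E_{p,q}(f):=\int_X|df|_p^q\,\vol_g,\qquad \E_q:=\E_{2,q},
\end{align*}
the latter being the ordinary $q$-energy.

Whether the identity map $1_X$ minimizes such an energy in its homotopy class $[1_X]$ depends on $X$. It minimizes $\E_2$ on K\"ahler manifolds by Lichnerowicz \cite{Lichnerowicz}, and on real projective spaces by Croke \cite{Croke}. On the other hand, White \cite{White} proved that $\inf\E_k|_{[1_X]}=0$ when $X$ is $k$-connected, and Wei \cite{Wei} found that the identity map of $\quater\PP^n$, $n\ge2$, is unstable for $\E_4$. Hoisington \cite{Hoisington} obtained lower bounds for $\E_q$ on real, complex and quaternionic projective spaces.

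Hattori \cite{Hattori} extended the calibrations of Harvey and Lawson \cite{HL} to smooth maps and derived two theorems. For the first one, fix bases of $H^k(X,\R)$ and $H^k(Y,\R)$. Let $P(f)$ be the matrix of $f^*\colon H^k(Y,\R)\to H^k(X,\R)$ and let $|P(f)|$ be its Euclidean norm.

\begin{thm}[{\cite[Theorem 1.1]{Hattori}}]\label{thm main1}
Suppose that $Y$ is compact and $1\le k\le m$. Then $\E_k(f)\ge C|P(f)|$ for all smooth $f\colon X\to Y$, where $C>0$ is determined by $k$, the two Riemannian manifolds and the bases. Hence $\inf\E_k|_{[f]}>0$ whenever $P(f)\neq0$.
\end{thm}

The second theorem is a sharp estimate, and it is our main subject.

\begin{thm}[{\cite[Theorems 1.2 and 5.6]{Hattori}}]\label{thm main2}
Suppose that the holonomy group of $(X^m,g)$ is contained in one of the groups $G$ of Table \ref{table}, and let $k$ be the corresponding degree. Then $\E_{k,k}(f)\ge\E_{k,k}(1_X)$ for every $f\in[1_X]$.
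\end{thm}

\begin{table}[h]
\caption{The groups $G$ and their invariant $k$-forms $\varphi_0$}\label{table}
\centering
\begin{tabular}{lcccl}
\hline
$(X,g)$ & $m$ & $G$ & $k$ & $\varphi_0$\\
\hline\hline
K\"ahler & $2n$ & $U(n)$ & $2$ & K\"ahler form\\
quaternionic K\"ahler & $4n\ge8$ & $Sp(n)\cdot Sp(1)$ & $4$ & Kraines form\\
$G_2$ & $7$ & $G_2$ & $3$ & associative form\\
$Spin(7)$ & $8$ & $Spin(7)$ & $4$ & Cayley form\\
\hline
\end{tabular}
\end{table}

The only earlier proof of Theorem \ref{thm main2} known to us is the original one. It estimates $\langle f^*\varphi,\varphi\rangle$, where $\varphi$ is the parallel $k$-form, by expanding $\varphi$ in the two frames given by the singular value decomposition of $df$. We pair $f^*\varphi$ instead with the $G$-average of one $k$-plane on which $\varphi$ is maximal. The estimate then concerns only the lengths of $k$ vectors, and it takes the two lines \eqref{eq chain} and \eqref{eq jensen} below. We never need to know which planes are maximal, nor the value of the maximum.

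The ingredients have the following origins. Integrating a pulled-back closed form against a fixed closed form is the method of \cite{Lichnerowicz,Hattori}. Bounding a calibration by an energy density through the arithmetic-geometric mean inequality is familiar for $k$-dimensional domains \cite{Smith,IK}. Estimating an energy by averaging lower-dimensional estimates goes back to Croke \cite{Croke} and Coron and Gulliver \cite{CG}. Apart from \cite{Hattori}, the closest work is \cite{Hoisington}, where the average runs over totally geodesic subspaces of a projective space. Our observation is that the average can be taken in each tangent space, so that no submanifolds are required.

The same average gives the following stronger statement, which is new to our knowledge. In the last three cases of Table \ref{table} it implies Theorem \ref{thm main2} by H\"older's inequality.

\begin{thm}\label{thm main3}
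In its homotopy class, $1_X$ minimizes
\begin{itemize}
\item[$({\rm i})$] $\E_{3,4}$ if $X$ is a quaternionic K\"ahler manifold of dimension $4n\ge8$,
\item[$({\rm ii})$] $\E_3$ if $X$ is a $G_2$ manifold, and $\E_4$ if $X$ is a $Spin(7)$ manifold.
\end{itemize}
\end{thm}

By Wei's result, $\E_{3,4}$ cannot be replaced by $\E_{2,4}$ in $({\rm i})$.

The plan of the article is the following. Section \ref{sec lower} proves Theorem \ref{thm main1} and Section \ref{sec id} proves Theorem \ref{thm main2}. These two sections are independent of each other and use no result of \cite{Hattori}. Section \ref{sec exponent} is devoted to Theorem \ref{thm main3}. In Section \ref{sec comparison}, we recover Hattori's calibration and compare the two proofs.

\section{The lower bound by cohomology}\label{sec lower}
For Theorem \ref{thm main1} it is enough to estimate each entry of $P(f)$. This is a standard argument, and we claim no novelty for it. A version using harmonic forms, for $\E_{4,4}$ and $k\le4$, is given by Cao \cite[Proposition 2.1]{Cao}.

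\begin{proof}[Proof of Theorem \ref{thm main1}]
Let the closed forms $\beta_j$ represent the basis of $H^k(Y,\R)$. By Poincar\'e duality, the coordinate functions on $H^k(X,\R)$ are $[\alpha]\mapsto\int_X\alpha\wedge\eta_i$ for some closed $(m-k)$-forms $\eta_i$. Since $|f^*\beta_j|\le\|\beta_j\|_\infty|df|^k$, we have
\begin{align}\label{eq entry}
|P(f)_{ij}|=\left|\int_Xf^*\beta_j\wedge\eta_i\right|
\le\|\eta_i\|_\infty\|\beta_j\|_\infty\,\E_k(f).
\end{align}
Squaring and summing over $i,j$ gives the inequality. The last assertion holds because $P(f)$ depends only on $[f]$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.2]{Hattori}, $Y$ may be noncompact and $H^k(Y,\R)$ is replaced by the subspace $H^k_{\rm bdd}$ of classes with a bounded representative. The estimate \eqref{eq entry} is unchanged. It shows that $\inf\E_k|_{[f]}>0$ whenever $f^*\neq0$ on $H^k_{\rm bdd}$. It also gives $\E_k(f)\ge C|P(f)|$ when $\sum_j\|\beta_j\|_\infty^2<\infty$, in particular when $\dim H^k_{\rm bdd}<\infty$. The constant in \cite{Hattori} is positive under the same condition. Some condition is necessary in infinite dimension, since a nonzero $f^*$ then has $|P(f)|=\infty$ in a suitable basis.
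\end{rem}

\section{Identity maps and the averaged plane}\label{sec id}
We may assume that $X$ is connected, since a map in $[1_X]$ preserves each component. Identify one tangent space isometrically with $\R^m$, and suppose that the holonomy group lies in a closed subgroup $G\subset SO(m)$. For each $x\in X$, identify $T_xX$ with $\R^m$ by parallel transport along some path. By the holonomy principle \cite[10.19]{Besse}, a $G$-invariant form $\alpha_0$ on $\R^m$ extends to a parallel form $\alpha$ on $X$, equal to $\alpha_0$ under all these identifications. Parallel forms are closed and coclosed.

Denote by $d\gamma$ the Haar probability measure of $G$, and by $dv$ the rotation invariant probability measure of the unit sphere $S\subset\R^m$. If $G$ is transitive on $S$, then $dv$ is the only $G$-invariant probability measure on $S$. Hence the map $\gamma\mapsto\gamma u$ sends $d\gamma$ to $dv$ for every $u\in S$.

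\begin{thm}\label{thm id}
Assume that $G$ is transitive on $S$ and fixes a nonzero $k$-form $\varphi_0$, where $k\ge2$. Then $\E_{k,k}(f)\ge\E_{k,k}(1_X)$ for every $f\in[1_X]$.
\end{thm}

\begin{proof}
Choose $u_1,\ldots,u_k\in S$ maximizing $\varphi_0(u_1,\ldots,u_k)$, and rescale $\varphi_0$ so that the maximum is $1$. Then $\varphi(w_1,\ldots,w_k)\le|w_1|\cdots|w_k|$ at every point of $X$. Define a $k$-form $\psi_0$ by
\begin{align*}
\langle\alpha,\psi_0\rangle=\int_G\alpha(\gamma u_1,\ldots,\gamma u_k)\,d\gamma
\qquad\text{for all }\alpha\in\Lambda^k(\R^m)^*.
\end{align*}
It is $G$-invariant, so it extends to a parallel form $\psi$, and $\langle\varphi,\psi\rangle=1$. For $f\in[1_X]$ the form $f^*\varphi-\varphi$ is exact. As $\psi$ is coclosed, Stokes' theorem gives
\begin{align}\label{eq stokes}
\int_X\langle f^*\varphi,\psi\rangle\,\vol_g=\vol_g(X).
\end{align}
Fix $x\in X$ and put $A=df_x$. By the definition of $\psi_0$ and the arithmetic-geometric mean inequality,
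\begin{align}\label{eq chain}
\langle f^*\varphi,\psi\rangle_x
\le\int_G\prod_{i=1}^k|A\gamma u_i|\,d\gamma
\le\frac1k\sum_{i=1}^k\int_G|A\gamma u_i|^k\,d\gamma
=\int_S|Av|^k\,dv.
\end{align}
Let $v_j$ be the coordinates of $v\in S$ in an orthonormal eigenbasis of ${}^tAA$. Since $\sum_jv_j^2=1$ and $t\mapsto t^{k/2}$ is convex,
\begin{align}\label{eq jensen}
\int_S|Av|^k\,dv=\int_S\Big(\sum_ja_jv_j^2\Big)^{k/2}dv
\le\sum_ja_j^{k/2}\int_Sv_j^2\,dv=\frac1m|A|_k^k.
\end{align}
Integrating over $X$, we obtain $\E_{k,k}(f)\ge m\,\vol_g(X)=\E_{k,k}(1_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main2}]
Each group in Table \ref{table} fixes the nonzero form listed beside it \cite{Kraines,HL}. The groups $U(n)$ and $Sp(n)$ are transitive on $S$, because a unit vector extends to an orthonormal basis over $\C$ or $\quater$. For the other two groups we have $S^6=G_2/SU(3)$ and $S^7=Spin(7)/G_2$ \cite{Harvey}. Thus Theorem \ref{thm id} applies.
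\end{proof}

\section{Energies with smaller exponents}\label{sec exponent}
In this section we keep \eqref{eq stokes} and \eqref{eq chain}, and estimate the averages in \eqref{eq chain} more carefully. Throughout, $A$ is a linear map from $\R^m$ to a Euclidean space.

\begin{lem}\label{lem qk}
If $m\ge8$, then $\int_S|Av|^4dv\le m^{-4/3}|A|_3^4$.
\end{lem}

\begin{proof}
Put $t_j=\sqrt{a_j}$. By homogeneity we may assume $\sum_jt_j^3=m$. Then $\sum_jt_j^2\le m$ by H\"older's inequality, and $t_j\le m^{1/3}\le(m-2)/3$ because $m\ge8$. The formula $\int_Sv_i^2v_j^2dv=(1+2\delta_{ij})/(m(m+2))$ gives
\begin{align*}
m(m+2)\int_S|Av|^4dv=\Big(\sum_jt_j^2\Big)^2+2\sum_jt_j^4\le\sum_j(mt_j^2+2t_j^4).
\end{align*}
For $0\le t\le(m-2)/3$ we have
\begin{align*}
&3(m+2)+(2m+8)(t^3-1)-3(mt^2+2t^4)\\
&\qquad=(t-1)^2\{(m-2)(2t+1)-6t^2\}\ge0.
\end{align*}
Summing over $t=t_1,\ldots,t_m$ yields $\sum_j(mt_j^2+2t_j^4)\le m(m+2)$. Therefore $\int_S|Av|^4dv\le1$, as required.
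\end{proof}

\begin{lem}\label{lem pair}
Let $k\in\{3,4\}$, let $u_1,\ldots,u_k\in\R^m$ be orthonormal, and assume that $G$ is transitive on orthonormal pairs in $\R^m$. Then
\begin{align*}
\int_G\prod_{i=1}^k|A\gamma u_i|\,d\gamma\le m^{-k/2}|A|^k.
\end{align*}
\end{lem}

\begin{proof}
Put $b_i(\gamma)=|A\gamma u_i|$ and $s=|A|^2/m$, so that $\int_Gb_i^2d\gamma=\int_S|Av|^2dv=s$. For $i\neq j$, the pair $(v,w)=(\gamma u_i,\gamma u_j)$ is uniformly distributed among orthonormal pairs. For fixed $v$, the mean of $|Aw|^2$ over the unit sphere of $v^\perp$ is $(ms-|Av|^2)/(m-1)$. Since $\int_S|Av|^4dv\ge s^2$, it follows that
\begin{align*}
\int_Gb_i^2b_j^2\,d\gamma=\frac1{m-1}\Big(ms^2-\int_S|Av|^4dv\Big)\le s^2.
\end{align*}
The Cauchy--Schwarz inequality now gives $\int_G(b_1b_2)b_3\,d\gamma\le s^{3/2}$ if $k=3$, and $\int_G(b_1b_2)(b_3b_4)\,d\gamma\le s^2$ if $k=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main3}]
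Let $f\in[1_X]$.

$({\rm i})$ From \eqref{eq stokes}, \eqref{eq chain} and Lemma \ref{lem qk} we get
\begin{align*}
\E_{3,4}(f)\ge m^{4/3}\vol_g(X)=\E_{3,4}(1_X).
\end{align*}

$({\rm ii})$ The vectors $u_1,\ldots,u_k$ in the proof of Theorem \ref{thm id} are orthonormal. Indeed, if $\langle u_i,u_j\rangle\ne0$ with $i\neq j$, then replacing $u_i$ by the shorter vector $u_i-\langle u_i,u_j\rangle u_j$ would leave the value of $\varphi_0$ equal to $1$, contradicting maximality.

The stabilizer of $v\in S$ in $G_2$ (resp.\ $Spin(7)$) is $SU(3)$ (resp.\ $G_2$), acting on $v^\perp$ by its standard representation \cite{Harvey}. It is transitive on the unit sphere of $v^\perp$, so $G$ is transitive on orthonormal pairs. By \eqref{eq stokes}, the first inequality of \eqref{eq chain} and Lemma \ref{lem pair}, we get $\E_k(f)\ge m^{k/2}\vol_g(X)=\E_k(1_X)$.
\end{proof}

\section{Comparison with calibrated maps}\label{sec comparison}
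Besides minimality, \cite[Theorem 5.6]{Hattori} asserts that $1_X$ is calibrated by the closed form
\begin{align*}
\Phi=m|\varphi_0|^{-2}\,{\rm pr}_2^*\varphi\wedge{\rm pr}_1^*(*_g\varphi)
\end{align*}
on $X\times X$. This means that $(1_X,f)^*\Phi\le|df|_k^k\vol_g$ for every smooth $f\colon X\to X$, with equality for $f=1_X$. Our proof gives this too.

For each group in Table \ref{table}, the invariant $k$-forms make up a one-dimensional space. For the first two groups this space is isomorphic to $H^2(\C\PP^n,\R)$ and $H^4(\quater\PP^n,\R)$ respectively, and for the last two see \cite[Chapter 10]{Joyce}. Hence $\langle\varphi_0,\psi_0\rangle=1$ forces $\psi_0=|\varphi_0|^{-2}\varphi_0$, and
\begin{align*}
(1_X,f)^*\Phi=m\langle f^*\varphi,\psi\rangle\vol_g.
\end{align*}
The assertion now follows from \eqref{eq chain} and \eqref{eq jensen}, which hold for every smooth $f$.

So the two proofs of Theorem \ref{thm main2} use the same homotopy invariant, and they differ in the pointwise estimate. In \cite[Proposition 5.3]{Hattori}, $\varphi_0$ is expanded in two frames, the resulting sum over multi-indices is bounded and regrouped, and each inner sum is estimated by applying the Cauchy--Schwarz inequality to two auxiliary forms. A separate lemma \cite[Lemma 5.5]{Hattori} deduces from irreducibility that $|\iota_u\varphi_0|$ is constant on $S$. In Section \ref{sec id}, one integral over $G$ replaces the expansions, the auxiliary forms and this lemma. It also retains the intermediate quantities in \eqref{eq chain}, from which Theorem \ref{thm main3} follows.

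\begin{rem}
The argument of \cite{Hattori} applies to any $G$ acting irreducibly on $\R^m$, and so does ours. In that case, for $u\in S$, the quadratic form $e\mapsto\int_G\langle\gamma u,e\rangle^2d\gamma$ is $G$-invariant and has trace $1$, so it equals $|e|^2/m$. This is all that \eqref{eq jensen} requires of the measure. Hence $\int_G|A\gamma u_i|^kd\gamma\le|A|_k^k/m$, and Theorem \ref{thm id} holds with irreducibility in place of transitivity. The intermediate result \cite[Proposition 5.4]{Hattori} also allows certain harmonic forms which are not parallel. That generality plays no role in Theorem \ref{thm main2}, and we do not treat it.
\end{rem}

\end{document}
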